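\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\begin{document}
\title{Dirichlet Weights and Parameter Monotonicity of Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jack polynomials $P_\lambda(x;\theta)$ pass through the monomial, zonal, Schur and elementary symmetric polynomials as $\theta$ runs from $0$ to $\infty$. Inequalities of Muirhead type compare the normalized values $P_\lambda(x;\theta)/P_\lambda(1,\ldots,1;\theta)$ for different partitions $\lambda$ at a fixed $\theta$. We settle the complementary problem of comparing different values of $\theta$. We show that (i) every symmetric polynomial with nonnegative coefficients, evaluated at the zeros of a Dirichlet-weighted derivative of a polynomial with nonnegative roots, has an expectation that decreases in the total Dirichlet weight; and (ii) for every partition and every nonnegative $x$, the normalized Jack polynomial decreases in $\theta$. All cases of equality in (ii) are determined. In particular, a normalized zonal polynomial dominates the corresponding normalized Schur polynomial. We also prove that all mixed moments of the unsigned characteristic polynomial coefficients in the $\beta$-corners process decrease in $\beta$ when the top row is nonnegative. This gives a monotone form of the crystallization found by Gorin and Marcus (2020).

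{\bf Keywords:} $\beta$-corners process; convex order; Dirichlet distribution; Jack polynomials; symmetric means.

{\bf MSC 2020:} Primary 05E05, 60E15; Secondary 26D05, 33C52, 60B20.
\end{abstract}

\section{Introduction}
Inequalities between symmetric means go back to Newton, Maclaurin and Muirhead; Cuttler, Greene and Skandera (2011) give a systematic account. One takes two symmetric polynomials in $x=(x_1,\ldots,x_n)$, divides each by its value at $1^n=(1,\ldots,1)$, and asks whether one quotient dominates the other on $[0,\infty)^n$. We consider this problem for Jack polynomials. Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$ be a partition, with $\ell(\lambda)$ nonzero parts and conjugate $\lambda'$. For $\theta>0$, let $P_\lambda(x;\theta)$ be the monic Jack polynomial (Stanley 1989; Macdonald 1995, Section VI.10, where the parameter is $\alpha=1/\theta$). The associated mean is
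$$\Omega_\lambda(x;\theta)=\frac{P_\lambda(x;\theta)}{P_\lambda(1^n;\theta)}.$$

This family contains several classical ones. As $\theta\to0$, $P_\lambda$ tends to the monomial symmetric polynomial $m_\lambda$, and as $\theta\to\infty$ it tends to the product $e_{\lambda'}$ of elementary symmetric polynomials. At $\theta=1/2$ it is a multiple of the zonal polynomial $Z_\lambda$ of multivariate statistics, and at $\theta=1$ it is the Schur polynomial $s_\lambda$. In random matrix theory one writes $\beta=2\theta$, and the values $\theta=1/2,1,2$ correspond to real, complex and quaternion matrices.

Much is known about the dependence of $\Omega_\lambda$ on $\lambda$. For partitions of the same size, we say that $\lambda$ {\it dominates} $\mu$ if $\lambda_1+\cdots+\lambda_k\geq\mu_1+\cdots+\mu_k$ for all $k$. Muirhead (1903) showed that monomial means increase in this order. Cuttler, Greene and Skandera (2011) treated elementary means and conjectured the Schur case, which was proved by Sra (2016). Khare and Tao (2021) obtained a version for weak majorization, and McSwiggen and Novak (2022) one for spherical functions. The statement for general $\theta$ was conjectured by Chen and Sahi (2024); see Chen, Khare and Sahi (2025) for partial results and McSwiggen and Sahi (2026) for a proof by logarithmic convexity. In these inequalities the two sides have the same parameter $\theta$.

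Here we fix $\lambda$ and ask whether $\Omega_\lambda(x;\theta)$ is monotone in $\theta$. Some special cases follow from earlier work. Muirhead's inequality shows that the supremum is approached as $\theta\to0$. If $\lambda=(k)$ has one row, then $\Omega_\lambda(x;\theta)=E(\sum_i W_ix_i)^k$, where $W$ has the ${\rm Dirichlet}(\theta,\ldots,\theta)$ distribution. Monotonicity then holds because Dirichlet means decrease in the convex order as the total weight grows (Letac and Piccioni 2018). For general partitions the question has, to our knowledge, remained unresolved, even for zonal against Schur polynomials.

We answer it for all partitions and all $\theta>0$: the mean $\Omega_\lambda(x;\theta)$ decreases in $\theta$, and does so strictly apart from three trivial cases (Theorem~\ref{thmjack}). This rests on a comparison theorem for the zeros of Dirichlet-weighted derivatives (Theorem~\ref{thmweight}), which does not involve Jack polynomials. The same comparison applies to the $\beta$-corners process. Gorin and Marcus (2020) showed that the expected characteristic polynomials of this process are free of $\beta$, and that the process becomes deterministic as $\beta\to\infty$. Proposition~\ref{propcorner} shows that, for a nonnegative top row, every mixed moment of the coefficients approaches its limit monotonically.

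Our main tool is a form of convexity. Recall that $U$ is smaller than $U'$ in the convex order if $E\phi(U)\leq E\phi(U')$ for all convex $\phi$. For real variables with equal means, it suffices that the density of $U$ minus that of $U'$ has the sign pattern $-,+,-$ (Karlin and Novikoff 1963), as happens when the ratio of the densities is log-concave (Whitt 1985). The functions that arise below are not convex in the Dirichlet vector. We show that they become convex, on a suitable scale, after conditioning on a single zero, and the sign pattern argument can then be used. Throughout, ``decreasing'' is meant in the weak sense. We write $\mathcal{P}_r$ for the set of symmetric polynomials in $r$ variables with nonnegative coefficients. A polynomial is {\it multi-affine} if it has degree at most one in each variable.

\section{Dirichlet weight monotonicity}
Let $n\geq2$ and $r=n-1$. Fix $x\in[0,\infty)^n$ and positive numbers $\pi_1,\ldots,\pi_n$ that sum to one. For a total weight $M>0$, let $W\sim{\rm Dirichlet}(M\pi_1,\ldots,M\pi_n)$, and define $Y=(Y_1\leq\cdots\leq Y_r)$ by
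\begin{equation}
\label{defY}
\prod_{l=1}^r(s-Y_l)=\sum_{i=1}^nW_i\prod_{k\neq i}(s-x_k).
\end{equation}
These zeros are real and interlace the $x_i$. Comparing coefficients gives
\begin{equation}
\label{affine}
e_k(Y)=\sum_{i=1}^nW_i\,e_k(x_{-i}),
\end{equation}
where a subscript $-i$ means that the $i$th coordinate is omitted.

Suppose for now that $x_1<\cdots<x_n$, and let $I_l=(x_l,x_{l+1})$. Denote by $V(\cdot)$ the product of the absolute differences of all pairs of coordinates listed in its argument; empty products equal one. By the formula of Dixon (1905) and Anderson (1991), $Y$ has a density on $I_1\times\cdots\times I_r$ proportional to
\begin{equation}
\label{density}
V(y)\prod_{l=1}^r\omega(y_l),\qquad \omega(s)=\prod_{i=1}^n|s-x_i|^{M\pi_i-1}.
\end{equation}

We begin with an inequality in two variables.

\begin{lemma}
\label{lempair}
Let $0<a<b$, and let $\gamma_0,\gamma_1,\ldots$ be nonnegative numbers, not all zero, such that $G(z)=\sum_{k\geq0}\gamma_kz^{-k-1}$ converges for $z\geq a$. For such $z$ define a linear functional $T_z$ on polynomials in $s$ by
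$$T_z(s^p)=\frac{1}{G(z)}\sum_{k\geq0}\gamma_{p+k}z^{-k-1}.$$
Then $0\leq T_z(s^p)\leq z^p$, and
$$T_aF(\cdot,b)\geq T_bF(\cdot,a),\qquad F\in\mathcal{P}_2.$$
Equality holds if $\gamma_0=0$ and $F$ is multi-affine.
\end{lemma}
\begin{proof}
We have $T_z(s^p)=z^p\eta_p(z)$, where
$$\eta_p(z)=\frac{\sum_{k\geq p}\gamma_kz^{p-k}}{\sum_{k<p}\gamma_kz^{p-k}+\sum_{k\geq p}\gamma_kz^{p-k}}.$$
This is the probability of $\{p,p+1,\ldots\}$ under weights proportional to $\gamma_kz^{-k}$, so it lies in $[0,1]$ and decreases in $p$. It also decreases in $z$, since the sum over $k<p$ increases and the sum over $k\geq p$ decreases. By linearity we may take $F(s,v)=s^pv^q+s^qv^p$ with $p\leq q$. Then
\begin{align*}
T_aF(\cdot,b)-T_bF(\cdot,a)&=a^pb^q\eta_p(a)+a^qb^p\eta_q(a)-a^qb^p\eta_p(b)-a^pb^q\eta_q(b)\\
&\geq(a^pb^q-a^qb^p)\left(\eta_p(b)-\eta_q(b)\right)\geq0.
\end{align*}
If $\gamma_0=0$ then $\eta_0=\eta_1=1$, and the difference vanishes for $q\leq1$.
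\end{proof}

Fix $j\in\{1,\ldots,r\}$. For $f\in\mathcal{P}_r$ let
$$h_f(t)=E[f(Y)\,|\,Y_j=t],\qquad t\in I_j,$$
computed from the density (\ref{density}). Lemma~\ref{lemconvex}, the central step of the paper, says in effect that $h_f$ is a convex function of $h_{e_1}$.

\begin{lemma}
\label{lemconvex}
Suppose $0\leq x_1<\cdots<x_n$, and let $t_1<t_2<t_3$ be points of $I_j$. There exists $\rho\in(0,1)$ such that, for all $f\in\mathcal{P}_r$,
\begin{equation}
\label{three}
h_f(t_2)\leq\rho\,h_f(t_1)+(1-\rho)\,h_f(t_3),
\end{equation}
with equality if and only if $f$ is multi-affine.
\end{lemma}
\begin{proof}
Let $J=\{1,\ldots,r\}\setminus\{j\}$ and $t=(t_1,t_2,t_3)$. In this proof $y=(y_l)_{l\in J}$ and $z=(z_l)_{l\in J}$ both range over $\prod_{l\in J}I_l$, and each is integrated against the finite measure ${\rm d}\nu(y)=\prod_{l\in J}\omega(y_l)\,{\rm d}y_l$. (If $J$ is empty there is nothing to integrate.) We have $h_f=H_f/H_1$, where
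$$H_f(s)=\int f(s,y)V(s,y)\,{\rm d}\nu(y).$$
Define positive constants $c_i=\int V(t_{-i},z)\,{\rm d}\nu(z)$, $i=1,2,3$, and put
$$S(f)=c_1H_f(t_1)-c_2H_f(t_2)+c_3H_f(t_3).$$
We shall prove that $S(f)\geq0$, with equality exactly when $f$ is multi-affine. In particular $S(1)=0$, so the lemma follows with $\rho=c_1H_1(t_1)/(c_2H_1(t_2))$.

(i) We first write $S(f)$ as an integral of residues. For fixed $y$ and $z$ consider
$$R(s)=\frac{1}{(s-t_1)(s-t_2)(s-t_3)}\prod_{l\in J}\frac{s-y_l}{s-z_l}.$$
The points $t_i$ and $z_l$ are distinct. Let $R_\tau$ be the residue of $R$ at such a point $\tau$. Since $y_l$ and $z_l$ both lie in $I_l$, the ratio $(s-y_l)/(s-z_l)$ is positive for real $s$ outside $I_l$. It follows that
\begin{align}
\label{res1}
V(y)V(t,z)R_{t_i}&=(-1)^{i-1}V(t_i,y)V(t_{-i},z),\qquad i=1,2,3,\\
\label{res2}
V(y)V(t,z)R_{z_k}&={\rm sgn}(k-j)\,(z_k-y_k)B_k,\qquad k\in J,
\end{align}
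where
$$B_k=V(y_{-k})V(t,z_{-k})\prod_{l\in J\setminus\{k\}}|y_k-y_l|\,|z_k-y_l|.$$
Note that $B_k$ is positive, bounded, and unchanged when $y_k$ and $z_k$ are interchanged. By the symmetry of $f$, this interchange also leaves $f(z_k,y)$ unchanged. Hence (\ref{res2}) gives
\begin{equation}
\label{cancel}
\iint V(y)V(t,z)R_{z_k}f(z_k,y)\,{\rm d}\nu(y)\,{\rm d}\nu(z)=0,\qquad k\in J.
\end{equation}
Let $N=\{z_l:\ l<j\}\cup\{t_1,t_2,t_3\}$, a subset of $(0,t_3]$. Using (\ref{res1}), and adding (\ref{cancel}) for $k<j$ only, we obtain
\begin{equation}
\label{Sres}
S(f)=\iint V(y)V(t,z)\sum_{\tau\in N}R_\tau f(\tau,y)\,{\rm d}\nu(y)\,{\rm d}\nu(z).
\end{equation}

(ii) Next we treat the intervals to the left of $I_j$. Factor $R=GK$, where
$$G(s)=\frac{1}{(s-t_1)(s-t_2)(s-t_3)}\prod_{l<j}\frac{s-y_l}{s-z_l},\qquad K(s)=\prod_{l>j}\frac{s-y_l}{s-z_l}.$$
Let $G_\tau$ be the residue of $G$ at $\tau\in N$, and define
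$$L\phi=\sum_{\tau\in N}G_\tau\phi(\tau),\qquad \gamma_p=\sum_{\tau\in N}G_\tau\tau^p.$$
For $s>t_3$ we have $G(s)=\sum_{\tau}G_\tau/(s-\tau)=\sum_{p\geq0}\gamma_ps^{-p-1}$. On the other hand, with the temporary notation $z_j=t_1$,
$$G(s)=\frac{1}{(s-z_1)(s-t_2)(s-t_3)}\prod_{l<j}\left(1+\frac{z_{l+1}-y_l}{s-z_{l+1}}\right).$$
Here $z_{l+1}>y_l$ and all the poles are positive, so every factor has nonnegative coefficients as a series in $1/s$. We conclude that
\begin{equation}
\label{gammas}
\gamma_0=\gamma_1=0,\qquad \gamma_p>0\quad(p\geq2).
\end{equation}
Each $\gamma_p$ is a polynomial in $t$ and in the $y_l,z_l$ with $l<j$. Because $f(\cdot,y)$ has nonnegative coefficients, (\ref{gammas}) yields $Lf(\cdot,y)\geq0$. Since the $y_l$ are positive and $f$ is symmetric, equality holds exactly when $f$ is multi-affine.

(iii) Finally we treat the intervals to the right of $I_j$. The partial fraction expansion of $K$ is
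$$K(s)=1-\sum_{k>j}\frac{R_{z_k}}{G(z_k)}\cdot\frac{1}{z_k-s}.$$
Let $T_v$ be the functional of Lemma~\ref{lempair} built from the sequence (\ref{gammas}). For $v>t_3$ and any polynomial $\phi$, a geometric series expansion gives
$$T_v\phi=\frac{1}{G(v)}\sum_{\tau\in N}\frac{G_\tau\phi(\tau)}{v-\tau}.$$
As $R_\tau=G_\tau K(\tau)$ for $\tau\in N$, we get
$$\sum_{\tau\in N}R_\tau f(\tau,y)=Lf(\cdot,y)-\sum_{k>j}R_{z_k}T_{z_k}f(\cdot,y).$$
Substitution in (\ref{Sres}), together with (\ref{res2}), leads to
\begin{align}
\label{first}
S(f)=&\iint V(y)V(t,z)\,Lf(\cdot,y)\,{\rm d}\nu(y)\,{\rm d}\nu(z)\\
\label{second}
&+\sum_{k>j}\iint B_k\,(y_k-z_k)\,T_{z_k}f(\cdot,y)\,{\rm d}\nu(y)\,{\rm d}\nu(z).
\end{align}
All integrands are bounded, by (ii) and the first assertion of Lemma~\ref{lempair}. By (ii), the integral (\ref{first}) is zero if $f$ is multi-affine and positive otherwise.

In the $k$th term of (\ref{second}), average the integrand over the interchange of $y_k$ and $z_k$. This affects neither $B_k$ nor the sequence $(\gamma_p)$. With $a=\min\{y_k,z_k\}$, $b=\max\{y_k,z_k\}$ and $F(s,v)=f(s,v,y_{-k})$, the average is
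$$\tfrac12B_k\,(b-a)\left[T_aF(\cdot,b)-T_bF(\cdot,a)\right].$$
Since $F\in\mathcal{P}_2$, Lemma~\ref{lempair} shows that this is nonnegative, and that it vanishes if $f$ is multi-affine. This proves the claim about $S(f)$.
\end{proof}

We can now compare different total weights. By (\ref{affine}), $Ef(Y)$ is free of $M$ when $f$ is symmetric and multi-affine. Theorem~\ref{thmweight} covers the rest of $\mathcal{P}_r$.

\begin{theorem}
\label{thmweight}
Let $x\in[0,\infty)^n$ and $f\in\mathcal{P}_{n-1}$, and define $Y$ by (\ref{defY}). Then $Ef(Y)$ decreases in $M\in(0,\infty)$. It decreases strictly if the $x_i$ are distinct and $f$ is not multi-affine.
\end{theorem}
\begin{proof}
(i) Suppose $x_1<\cdots<x_n$. We may assume that $f$ is not multi-affine. Put
$$g(s)=\sum_{i=1}^n\pi_i\log|s-x_i|.$$
On each $I_l$ this function is strictly concave and tends to $-\infty$ at both ends. The singularities of $g$ are only logarithmic, so we may differentiate (\ref{density}) under the integral sign and obtain
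\begin{equation}
\label{derivative}
\frac{\rm d}{{\rm d}M}Ef(Y)=\sum_{j=1}^r{\rm Cov}\left(f(Y),g(Y_j)\right).
\end{equation}
We show that every term on the right is negative. Fix $j$ and let $c=Eg(Y_j)$.

We first check that the $j$th term vanishes when $f$ is replaced by $e_1$, that is,
\begin{equation}
\label{neutral}
E\left[e_1(Y)\,(g(Y_j)-c)\right]=0.
\end{equation}
Write $q(s)=\sum_i\pi_i\prod_{k\neq i}(s-x_k)=s^r-\kappa s^{r-1}+\cdots$. On each $I_l$ we have $q\omega=\pm g'e^{Mg}$ with a constant sign. Since $g\to-\infty$ at both ends of $I_l$,
\begin{equation}
\label{exact}
\int_{I_l}q(s)\omega(s)\,{\rm d}s=\int_{I_l}q(s)g(s)\omega(s)\,{\rm d}s=0.
\end{equation}
Moreover, for $y_1<\cdots<y_r$,
$$(e_1(y)-\kappa)V(y)=\det\left[1,\ y_l,\ \ldots,\ y_l^{r-2},\ q(y_l)\right]_{l=1}^r.$$
Expand this determinant along its last column, multiply by $(g(y_j)-c)\prod_l\omega(y_l)$, and integrate. The cofactor of $q(y_l)$ does not involve $y_l$, so each term integrates to zero by (\ref{exact}). Thus $E[(e_1(Y)-\kappa)(g(Y_j)-c)]=0$, which is (\ref{neutral}).

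As $Y_j$ has a density, $c$ is less than the maximum of $g$ on $I_j$. Hence $g-c$ has exactly two zeros $\tau_1<\tau_2$ in $I_j$, and its sign pattern is $-,+,-$. Let $u=h_{e_1}$. We claim that $u(\tau_1)\neq u(\tau_2)$. Otherwise the equality case of (\ref{three}), applied to triples containing $\tau_1$ and $\tau_2$, would make $u$ constant on $I_j$. This is impossible, because $u=H_{e_1}/H_1$, and on $I_j$ the functions $H_{e_1}$ and $H_1$ are polynomials of degrees exactly $r$ and $r-1$.

We can therefore choose constants $A$ and $B$ such that $\psi=h_f-A-Bu$ vanishes at $\tau_1$ and $\tau_2$. By Lemma~\ref{lemconvex}, $\psi$ satisfies (\ref{three}) strictly for every triple. Taking triples containing $\tau_1$ and $\tau_2$, we see that $\psi$ is negative between these points and positive outside them. Consequently, by (\ref{neutral}),
$${\rm Cov}\left(f(Y),g(Y_j)\right)=E\left[\psi(Y_j)\,(g(Y_j)-c)\right]<0.$$

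(ii) For general $x$, let $\xi_1<\cdots<\xi_d$ be the distinct coordinates, with multiplicities $n_1,\ldots,n_d$. The right side of (\ref{defY}) equals
\begin{equation}
\label{ties}
\prod_{m=1}^d(s-\xi_m)^{n_m-1}\cdot\sum_{m=1}^d\tilde W_m\prod_{k\neq m}(s-\xi_k),\qquad \tilde W_m=\sum_{i:\,x_i=\xi_m}W_i.
\end{equation}
The vector $\tilde W$ is Dirichlet, with total weight $M$ and a mean that is free of $M$. Thus $n-d$ coordinates of $Y$ are fixed, and the other $d-1$ are the zeros (\ref{defY}) for $\xi$ and $\tilde W$. If $d=1$ then $Y$ is constant. Otherwise, substituting the fixed coordinates in $f$ leaves a member of $\mathcal{P}_{d-1}$, and (i) applies.
\end{proof}

{\bf Remark 1.} The function $f(Y)$ in Theorem~\ref{thmweight} need not be convex in $W$. If $n=3$ and the $x_i$ are distinct, then $e_1(Y)$ and $e_2(Y)$ form a system of affine coordinates on the simplex. The Jack polynomial $P_{(2,1)}(Y;\theta)=e_1(Y)e_2(Y)$ is therefore a saddle function of $W$. This is why the convex order argument for one-row partitions does not extend directly.

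\section{Jack parameter monotonicity}
We now turn to the means $\Omega_\lambda(x;\theta)$. Theorem~\ref{thmjack} orders them along the whole range of the parameter and identifies when they do not depend on it.

\begin{theorem}
\label{thmjack}
Let $\lambda$ be a partition with at most $n$ nonzero parts, and let $x\in[0,\infty)^n$. If $0<\theta<\tilde\theta$ then
\begin{equation}
\label{main}
\frac{P_\lambda(x;\theta)}{P_\lambda(1^n;\theta)}\geq\frac{P_\lambda(x;\tilde\theta)}{P_\lambda(1^n;\tilde\theta)}.
\end{equation}
Equality holds if and only if (a) $\lambda_1-\lambda_n\leq1$, or (b) $x_1=\cdots=x_n$, or (c) $x$ has fewer than $\ell(\lambda)$ nonzero coordinates.
\end{theorem}

Taking the parameter values $1/2$ and $1$, and the limits at $0$ and $\infty$, we obtain a chain of classical means.

\begin{corollary}
\label{corochain}
For $\ell(\lambda)\leq n$ and $x\in[0,\infty)^n$,
$$\frac{m_\lambda(x)}{m_\lambda(1^n)}\geq\frac{Z_\lambda(x)}{Z_\lambda(1^n)}\geq\frac{s_\lambda(x)}{s_\lambda(1^n)}\geq\frac{e_{\lambda'}(x)}{e_{\lambda'}(1^n)}.$$
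\end{corollary}

The first and last inequalities can also be deduced from Muirhead (1903) and Sra (2016), respectively. The middle one appears to be new.

The proof of Theorem~\ref{thmjack} uses the following standard facts, valid for all $\theta>0$ (Stanley 1989; Macdonald 1995, Chapter VI; see also Knop and Sahi 1997).
\begin{itemize}
\item[(J1)] $P_\lambda$ equals $m_\lambda$ plus a nonnegative combination of the $m_\mu$ with $\mu$ strictly dominated by $\lambda$.
\item[(J2)] $P_{(1^k)}=e_k$. In $n$ variables, $P_{(\lambda_1+1,\ldots,\lambda_n+1)}=e_nP_\lambda$.
\item[(J3)] $e_kP_\lambda$ is a nonnegative combination of Jack polynomials with the same parameter (the Pieri rule).
\end{itemize}
The link with Section~2 is an integral formula of Okounkov and Olshanski (1997, Section~6). Let $E_\theta$ denote expectation when $Y$ is defined by (\ref{defY}) with $W\sim{\rm Dirichlet}(\theta,\ldots,\theta)$, that is, with $\pi_i=1/n$ and $M=n\theta$.

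\begin{lemma}
\label{lemOO}
If $n\geq2$ and $\lambda_n=0$, then $\Omega_\lambda(x;\theta)=E_\theta\,\Omega_\lambda(Y;\theta)$ for all $x\in[0,\infty)^n$. The mean on the right is taken in $n-1$ variables.
\end{lemma}
\begin{proof}
The cited formula states that, for $x_1<\cdots<x_n$, $P_\lambda(x;\theta)$ is a constant multiple of
$$V(x)^{1-2\theta}\int_{I_1\times\cdots\times I_{n-1}}P_\lambda(y;\theta)\,V(y)\prod_{i,l}|y_l-x_i|^{\theta-1}\,{\rm d}y,$$
where the constant is positive and free of $x$. Divide by the same formula for the empty partition. By (\ref{density}), $\Omega_\lambda(x;\theta)=C\,E_\theta\,\Omega_\lambda(Y;\theta)$ with $C$ free of $x$. By (\ref{affine}) both sides are polynomials in $x$, so the identity holds for all $x$. Setting $x=1^n$ gives $C=1$.
\end{proof}

In Lemma~\ref{lemOO} the parameter enters both the Dirichlet weights and the integrand. We change these one at a time, using convexity for the first change and induction for the second. An induction of this form was used by Yu (2011) to prove monotonicity in the prior weight for Dirichlet bandits.

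\begin{proof}[Proof of Theorem~\ref{thmjack}]
(i) We prove (\ref{main}) by induction on $n$. For $n=1$ both sides equal $x_1^{\lambda_1}$. Let $n\geq2$. By (J2), subtracting $\lambda_n$ from every part removes the same nonnegative factor $(x_1\cdots x_n)^{\lambda_n}$ from both sides, so we may assume $\lambda_n=0$. Then
\begin{align}
\nonumber
\Omega_\lambda(x;\theta)&=E_\theta\,\Omega_\lambda(Y;\theta)\\
\label{stepA}
&\geq E_{\tilde\theta}\,\Omega_\lambda(Y;\theta)\\
\label{stepB}
&\geq E_{\tilde\theta}\,\Omega_\lambda(Y;\tilde\theta)=\Omega_\lambda(x;\tilde\theta).
\end{align}
The two equalities are Lemma~\ref{lemOO}. Inequality (\ref{stepA}) is Theorem~\ref{thmweight} for the polynomial $\Omega_\lambda(\cdot;\theta)$, which lies in $\mathcal{P}_{n-1}$ by (J1). Inequality (\ref{stepB}) is the induction hypothesis at the point $Y\in[0,\infty)^{n-1}$.

(ii) We check that each of (a)--(c) gives equality. In case (a), $P_\lambda=e_n^{\lambda_n}e_k$ for some $k$, by (J2). In case (b) we use homogeneity. In case (c) both sides vanish by (J1), since $\ell(\mu)\geq\ell(\lambda)$ whenever $\lambda$ dominates $\mu$.

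(iii) Suppose none of (a)--(c) holds. If $\lambda_n>0$ then all $x_i$ are positive, and none of (a)--(c) holds after the reduction in (i). We may thus assume $\lambda_n=0$ and $\lambda_1\geq2$. In the factorization (\ref{ties}) we have $d\geq2$, so at least one coordinate of $Y$ is random. Consider the coordinates of $Y$ that are not fixed at zero. Their number is $n-1$ if all $x_i$ are positive, and is the number of nonzero $x_i$ otherwise. In either case it is at least $\ell(\lambda)$. Hence some monomial of $m_\lambda(Y)$ involves only these coordinates and gives the exponent $\lambda_1$ to a random one. By (J1), $\Omega_\lambda(Y;\theta)$ is not multi-affine as a polynomial in the $d-1$ random coordinates. The strict part of Theorem~\ref{thmweight}, applied to $\xi$ and $\tilde W$, shows that (\ref{stepA}) is strict.
\end{proof}

Iterating (\ref{defY}) produces the {\it $\beta$-corners process} with top row $x$ and $\beta=2\theta$. Set $Y^{(n)}=x$, and for $m=n,\ldots,2$ obtain $Y^{(m-1)}$ from $Y^{(m)}$ by (\ref{defY}), using an independent ${\rm Dirichlet}(\theta,\ldots,\theta)$ vector of length $m$ at each step. For $\theta=1/2,1,2$ this is the joint law of the spectra of the upper left $m\times m$ corners of $U{\rm diag}(x)U^*$, where $U$ is Haar distributed on the orthogonal, unitary or compact symplectic group, respectively (Neretin 2003). Up to sign, the $e_k(Y^{(m)})$ are the coefficients of the characteristic polynomials of the corners. By (\ref{affine}),
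\begin{equation}
\label{means}
E_\theta\,e_k(Y^{(m)})=\binom mk\binom nk^{-1}e_k(x)
\end{equation}
for all $\theta$, as observed by Gorin and Marcus (2020). Proposition~\ref{propcorner} describes the higher moments.

\begin{proposition}
\label{propcorner}
Let $x\in[0,\infty)^n$, and let $p_{km}$, $1\leq k\leq m\leq n$, be nonnegative integers. Then
$$E_\theta\prod_{k\leq m}e_k(Y^{(m)})^{p_{km}}$$
decreases in $\theta$, and its limit as $\theta\to\infty$ is
$$\prod_{k\leq m}\left[\binom mk\binom nk^{-1}e_k(x)\right]^{p_{km}}.$$
\end{proposition}
\begin{proof}
Let $\phi_m=\prod_{k=1}^me_k^{p_{km}}$, a polynomial in $m$ variables. Define $F_1(v;\theta)=\phi_1(v)$ and
$$F_m(v;\theta)=\phi_m(v)\,E_\theta F_{m-1}(Y;\theta),\qquad v\in[0,\infty)^m,\quad m\geq2,$$
where $Y$ is obtained from $v$ by (\ref{defY}). The moment in question is $F_n(x;\theta)$. By Lemma~\ref{lemOO}, (J3) and induction, $F_m(\cdot;\theta)$ is a nonnegative combination of Jack polynomials with parameter $\theta$. By (J1) it lies in $\mathcal{P}_m$. For $\theta<\tilde\theta$, Theorem~\ref{thmweight} and a second induction on $m$ now give
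$$F_m(v;\theta)\geq\phi_m(v)\,E_{\tilde\theta}F_{m-1}(Y;\theta)\geq\phi_m(v)\,E_{\tilde\theta}F_{m-1}(Y;\tilde\theta)=F_m(v;\tilde\theta).$$
As $\theta\to\infty$, each Dirichlet vector converges in probability to the vector of equal weights. By continuity of zeros, the bounded variables $e_k(Y^{(m)})$ converge in probability to constants. These constants must be the means (\ref{means}), and the limit follows.
\end{proof}

{\bf Remark 2.} In matrix terms, for a given nonnegative spectrum each of these moments is at least as large for real matrices as for complex ones, and at least as large for complex matrices as for quaternion ones. Nonnegativity of $x$ cannot be dropped from Theorem~\ref{thmjack}, since replacing $x$ by $-x$ reverses (\ref{main}) when $\lambda$ has odd size. Nor can the parts of $\lambda$ be arbitrary real numbers. For $n=2$ and $\lambda=(p,0)$, the natural extension of $\Omega_\lambda$ is $E(W_1x_1+W_2x_2)^p$, which by concavity increases in $\theta$ when $0<p<1$. We have not determined whether (\ref{main}) extends to real exponents whose consecutive differences are all at least one.

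\end{document}
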